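\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf\Large Tempered and non-tempered Gibbs measures\\[2mm] of gases of Lennard-Jones type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

\begin{abstract}
Let $\phi$ be a superstable pair potential on $\R^d$ which is attractive at large distances. Ruelle's bounds and the low activity uniqueness theorem concern only those Gibbs measures of $\phi$ which are tempered. We prove that if the attraction decays like a power or a stretched exponential, then every Gibbs measure is tempered, at all activities and temperatures. In particular, the DLR equations of the dilute Lennard-Jones gas have exactly one solution. For potentials with a core $|x|^{-s}$, $s>d$, we show that exponential decay is the threshold. All Gibbs measures are still tempered when the attraction decays exponentially, while non-tempered ones exist, at all activities and temperatures, when it decays superexponentially or has finite range. Thus uniqueness always fails for the truncated Lennard-Jones gas, although its translation invariant Gibbs measures are tempered.
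\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge1$, let $\Gamma$ be the space of locally finite subsets of $\R^d$ and let $\phi:\R^d\setminus\{0\}\to\R$ be an even Borel function. We are concerned with the equilibrium states on $\Gamma$ of the gas with pair potential $\phi$, activity $z>0$ and inverse temperature $\beta>0$. The main example is the Lennard-Jones potential
\begin{equation}\label{LJ}
\phi(x)=|x|^{-12}-|x|^{-6},\qquad d=3.
\end{equation}
For $\gamma\in\Gamma$ we denote by $N(\Lambda)$ the number of points of $\gamma$ in $\Lambda$, and we put $n_k=N(Q_k)$, where $Q_k=k+[-\frac12,\frac12)^d$, $k\in\Z^d$. The following two conditions are assumed throughout.\smallskip

\noindent(H1) {\it Superstability.} There are $A_0>0$ and $B_0\ge0$ such that, for finite $\gamma$,
$$
H(\gamma):=\sum_{\{x,y\}\subset\gamma}\phi(x-y)\ge\sum_{k\in\Z^d}(A_0n_k^2-B_0n_k).
$$

\noindent(H2) {\it Attractive tail.} There are $c_0>0$, $0<r_0<r_1$ and a nonincreasing function $\psi:[0,\infty)\to[0,\infty)$, with $\psi(r_1)>0$ and $\int_{\R^d}\psi(|x|)\log(2+|x|)dx<\infty$, such that
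$$
\phi(x)\ge-\psi(|x|)\quad\mbox{for }x\ne0,\qquad \phi(x)\le-c_0\psi(|x|)\quad\mbox{for }|x|\ge r_0 .
$$

We set $\psi(r)=\psi(0)$ for $r<0$. By (H2), the sum
$$
h(x,\gamma)=\sum_{y\in\gamma\setminus\{x\}}\phi(x-y)
$$
has finitely many positive terms, so it is defined in $[-\infty,\infty)$ for every $\gamma\in\Gamma$. If $\Lambda$ is a bounded Borel set, let $\pi_\Lambda$ be the measure $\sum_{l\ge0}\frac{z^l}{l!}dx_1\cdots dx_l$ on the finite subsets $\eta=\{x_1,\dots,x_l\}$ of $\Lambda$, and let
$$
H_\Lambda(\eta|\gamma)=H(\eta)+\sum_{x\in\eta}h(x,\gamma\setminus\Lambda),\qquad
Z_\Lambda(\gamma)=\int e^{-\beta H_\Lambda(\eta|\gamma)}\pi_\Lambda(d\eta)\in[1,\infty].
$$

\begin{definition}\label{def}
A probability measure $\mu$ on $\Gamma$ is a Gibbs measure if, for every bounded Borel set $\Lambda$, one has $Z_\Lambda<\infty$ $\mu$-a.s.\ and the DLR equation $\int g\,d\mu=\int\Pi_\Lambda g\,d\mu$ holds for all bounded measurable $g$, where
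$$
\Pi_\Lambda g(\gamma)=\frac1{Z_\Lambda(\gamma)}\int g(\eta\cup(\gamma\setminus\Lambda))\,e^{-\beta H_\Lambda(\eta|\gamma)}\pi_\Lambda(d\eta).
$$
It is tempered if it is carried by
$$
\Gamma^t=\Big\{\gamma\in\Gamma:\ \sup_{m\ge1}\ m^{-d}\sum_{|k|_\infty\le m}n_k^2<\infty\Big\}.
$$
\end{definition}

In 1970, Ruelle \cite{Ru} (see also Dobrushin \cite{Do}) proved that tempered Gibbs measures exist, that their correlation functions are bounded by powers of a constant, and that there is only one of them when $z$ is small. Later treatments of attractive potentials without hard core \cite{PZ,KPR,CDKP,Za} use other methods and sometimes larger classes of measures, but they also impose a growth or moment condition from the start. Such conditions can be avoided for nonnegative or locally stable potentials \cite{Ja,BL,BGP}, because $h$ is then bounded from below. This is not the case for (\ref{LJ}): a large cluster creates an arbitrarily deep well next to it, and may itself be held together by a still larger cluster farther away.

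The same difficulty is familiar for unbounded spins on a lattice \cite{LP}. Gaussian fields of finite range have non-tempered states, obtained by adding growing solutions of the linear field equation \cite[Chapter 13]{Ge}. For $P(\varphi)$ models, Panagiotis and Veitch \cite{PV} recently gave growth conditions on the boundary values which ensure tightness, with a doubly exponential threshold for nearest neighbour interactions.

As far as we know, it has remained undecided whether temperedness is a real restriction for the Lennard-Jones gas, and hence whether its DLR equations have a unique solution for even one pair $(z,\beta)$. Our first result answers this question. We call $\psi$ {\it subexponential} if it is positive and, for some $D\ge1$,
\begin{equation}\label{S1}
\limsup_{r\to\infty}\frac{\psi(r-t)}{\psi(r)}\le D\qquad\forall t>0,
\end{equation}
\begin{equation}\label{S2}
\lim_{R\to\infty}\ \sup_{k\in\Z^d}\ \frac1{\psi(|k|)}\sum_{|j|>R,\ |k-j|>R}\psi(|j|)\psi(|k-j|)=0 .
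\end{equation}
Integrable powers and stretched exponentials are subexponential, see Lemma \ref{examples}.

\begin{theorem}\label{T1}
Assume that $\psi$ is subexponential. Then, for all $z,\beta>0$, every Gibbs measure is tempered. Consequently, for each $\beta>0$ and all sufficiently small $z$ there is exactly one Gibbs measure.
\end{theorem}

Nothing beyond (H1) is required of the repulsion, and $\phi$ may be bounded. It is the long range of the attraction which excludes non-tempered states. If the density grew too fast, distant particles would produce an infinite field at every point, and the DLR equations would lose their meaning. The main step is to show that mere finiteness of this field implies a universal bound on the density.

We next ask how much attraction is needed, for potentials with a singular core:\smallskip

\noindent(H3) for some $s>d$, $\ \sup_{x\ne0}|x|^s\phi(x)<\infty$ and $\liminf_{x\to0}|x|^s\phi(x)>0$.\smallskip

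\noindent It is classical that (H2) and (H3) imply (H1), see \cite[Section 1]{Ru}.

\begin{theorem}\label{T2}
Assume (H3), and that
$$
\theta=\lim_{r\to\infty}\frac{\psi(r+1)}{\psi(r)}
$$
exists, with the convention $\theta=0$ if $\psi$ has bounded support. Let $z,\beta>0$. Then\\
$(i)$ if $\theta\in(0,1)$, every Gibbs measure is tempered;\\
$(ii)$ if $\theta=0$, there is a Gibbs measure $\mu$ with $\mu(\Gamma^t)=0$, so that the Gibbs measure is not unique;\\
$(iii)$ if $\psi$ has bounded support, every translation invariant Gibbs measure is tempered.
\end{theorem}

For instance, suppose that (H3) holds and that $\psi(r)=C(1+r)^{-\alpha}e^{-\kappa r^b}$, with $\kappa>0$, $\alpha,b\ge0$, and $\alpha>d$ if $b=0$. The two theorems show that all Gibbs measures are tempered {\it if and only if} $b\le1$. The potential (\ref{LJ}) has a unique Gibbs measure at low activity. If it is set equal to zero beyond any radius larger than $1$, as is usual in simulations, uniqueness fails at every activity and temperature. Let us point out that Theorem \ref{T2} uses the singular core. Bounded potentials with exponential or faster decay, such as the Morse potential, are not covered by our results.

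The proofs regard a typical configuration as an approximate solution of a nonlocal equation, which under (H3) is $u^p=\psi*u$ with $p=s/d$. Several of the tools have counterparts in analysis. The fact that a nonlocal term of one sign spreads an infinite mass to the whole domain is used by Chen and V\'eron \cite{CV} for $(-\Delta)^\alpha u+u^p=0$; here it appears as Lemma \ref{finite}. Lemma \ref{cacc} is a Caccioppoli inequality with tail, as in \cite{DKP}. Lemma \ref{weight} is a variant of Kesten's bound for subexponential laws \cite{FKZ}, and Lemma \ref{test} is a test function argument of the type found in \cite{Br}. Proposition \ref{compare} combines Moser's iteration with the contraction property of concave maps due to Thompson \cite{Th}.

Section 2 recalls Ruelle's theorem and gives some estimates valid for all Gibbs measures. Theorem \ref{T1} is proved in Section 3, and Theorem \ref{T2} in Section 4.

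\section{Preliminaries}

Replacing $(\phi,\psi)$ by $(\beta\phi,\beta\psi)$, we take $\beta=1$. We write $B(x,r)$ for closed balls and $\E$ for expectations. Unless otherwise stated, constants $c,C$ depend only on $d,\phi,\psi,z$. For $\sigma\ge0$ we define
$$
F_\sigma(x)=F_\sigma(x,\gamma)=\sum_{y\in\gamma}\psi(|x-y|-\sigma),\qquad \Psi(k)=\psi(|k|-\sqrt d\,).
$$
Thus $\psi(|x-y|)\le\Psi(k-j)$ for $x\in Q_k$ and $y\in Q_j$, and $\sum_k\Psi(k)\log(2+|k|)<\infty$. From now on $*$ is the convolution on $\Z^d$.

By (H1) and (H2), $\phi$ is superstable and lower regular, and $1-e^{-\phi}$ is integrable. Hence the following results of \cite[Section 5]{Ru} apply. For the equivalence of the various forms of the equilibrium equations we refer to \cite{NZ}.

\begin{theorem}\label{ruelle}
For every $z>0$ there is a tempered Gibbs measure $\nu$ whose correlation functions satisfy $\rho_l\le\xi^l$ for some $\xi>0$ and all $l\ge1$. If $z$ is small enough, there is no other tempered Gibbs measure.
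\end{theorem}

Expanding in factorial moments, we get, for $M\ge0$ and bounded $\Lambda$,
\begin{equation}\label{expmom}
\int e^{MN(\Lambda)}d\nu\le\exp\big((e^M-1)\xi|\Lambda|\big)<\infty .
\end{equation}

\begin{lemma}\label{finite}
Every Gibbs measure is carried by the set $\Gamma_\psi$ of configurations such that $F_\sigma(x)<\infty$ for all $\sigma\ge0$ and $x\in\R^d$.
\end{lemma}
{\bf Proof.} Since $Z_\Lambda(\gamma)\ge z\int_\Lambda e^{-h(x,\gamma\setminus\Lambda)}dx$, almost surely $h(x,\gamma\setminus\Lambda)>-\infty$ for a.e.\ $x\in\Lambda$. Using (H2) and a sequence of balls $\Lambda$, we find that almost surely $F_0(x)<\infty$ for a.e.\ $x\in\R^d$.

Let $R\ge0$ and $t=2\sqrt d(R+1)$. If $|y|\ge\sqrt d\,t$, choose $e\in\{\pm e_1,\dots,\pm e_d\}$ with $y\cdot e\ge|y|/\sqrt d$. Then
$$
|y-te|^2\le|y|^2-\frac{t|y|}{\sqrt d}\le(|y|-R-1)^2 .
$$
Therefore, for any choice of the $2d$ points $x_e\in B(te,1)$,
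\begin{equation}\label{cone}
F_R(0)\le\psi(0)N(B(0,\sqrt d\,t))+\sum_eF_0(x_e).
\end{equation}
We can choose these points so that the right side is finite. Finally, $F_\sigma(x)\le F_{\sigma+|x|}(0)$. \hfill$\Box$\medskip

On $\Gamma_\psi$ the functions $F_\sigma$ are locally bounded and the series defining $h$ converges absolutely. In Section 4 we shall perturb the activity locally, so we allow for this in the next lemma. Let $\mu$ be a Gibbs measure and let $V\ge0$ be a bounded Borel function with bounded support. If $\exp\sum_{y\in\gamma}V(y)$ is $\mu$-integrable, we denote by $\mu_V$ the probability measure whose density with respect to $\mu$ is proportional to this function. For $\gamma\in\Gamma_\psi$ we put
$$
S_k=\sum_{y\in\gamma\cap Q_k}e^{h(y,\gamma)-V(y)},\qquad
T_k=\int_{Q_k}\frac{e^{V(x)-h(x,\gamma)}}{1+N(B(x,r_0))}\,dx,
$$
and $\ell_k=\log(3+S_k+T_k)\ge1$. In particular,
\begin{equation}\label{U}
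h(y,\gamma)\le V(y)+\ell_k\qquad\forall y\in\gamma\cap Q_k .
\end{equation}

\begin{lemma}\label{gnz}
There is $C$, independent of $\mu$, $V$ and $k$, such that $\int e^{\ell_k}d\mu_V\le C$.
\end{lemma}
{\bf Proof.} The DLR equations imply the Georgii--Nguyen--Zessin identity \cite{NZ}: under $\mu_V$, for measurable $f\ge0$,
$$
\E\sum_{y\in\gamma}f(y,\gamma\setminus\{y\})=z\,\E\int f(x,\gamma)e^{V(x)-h(x,\gamma)}dx .
$$
No moment condition is needed. For $V=0$ and $f(x,\cdot)=0$ when $x\notin\Lambda$, one separates one integration variable in $\pi_\Lambda$. The identity for $\mu_V$ follows by including the density in $f$.

The choice $f=1_{Q_k}e^{h-V}$ gives $\E S_k=z$. The choice $f=1_{Q_k}(x)/(1+N(B(x,r_0)))$ gives
$$
z\,\E T_k=\E\sum_{y\in\gamma\cap Q_k}\frac1{N(B(y,r_0))}.
$$
Divide $Q_k$ into a fixed number of sets of diameter at most $r_0$. Each of them contributes at most $1$ to the last sum. \hfill$\Box$

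\begin{lemma}\label{moment}
A Gibbs measure such that $\sup_k\E n_k^2<\infty$ is tempered.
\end{lemma}
{\bf Proof.} Let $m$ run through the powers of $2$ and let $\Lambda_m=\bigcup_{|k|_\infty\le m}Q_k$. Since $Z_{\Lambda_m}\ge1$, the DLR equation gives $\E\exp H_{\Lambda_m}(\gamma\cap\Lambda_m|\gamma)\le e^{z|\Lambda_m|}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely this energy is at most $(z+1)|\Lambda_m|$ for large $m$. Then (H1) and (H2) yield
$$
\sum_{|k|_\infty\le m}(A_0n_k^2-B_0n_k)\le(z+1)|\Lambda_m|+I_m,\qquad
I_m=\sum_{|k|_\infty\le m<|j|_\infty}\Psi(k-j)n_kn_j .
$$
By assumption, $m^{-d}\E I_m\le C_\mu\sum_i\Psi(i)\min\{1,|i|/m\}$. The sum of the right side over the powers of $2$ is at most $C_\mu\sum_i\Psi(i)\log(2+|i|)<\infty$. Hence $I_m=o(m^d)$ almost surely, and $\sum_{|k|_\infty\le m}n_k^2=O(m^d)$. By monotonicity this extends to all integers $m$. \hfill$\Box$

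\section{Temperedness for subexponential tails}

In this section $V=0$. We first show that local $\ell^2$ norms of the density satisfy a linear inequality with a small kernel. For an integer $L\ge1$, let
$$
X_i=\Big(\sum_{|k-i|_\infty\le L}n_k^2\Big)^{1/2},\qquad
f_i=\frac1{2A_0}\sum_{|k-i|_\infty\le2L}(2B_0+\ell_k),
$$
$$
\Psi_L(j)=\Psi(j)\min\Big\{1,\frac{|j|}L\Big\},\qquad
J(j)=\frac1{2A_0}\sum_{e\in\{-1,1\}^d}\Psi_L(j+Le).
$$

\begin{lemma}\label{cacc}
If $\gamma\in\Gamma_\psi$, then $X\le f+J*X$ on $\Z^d$.
\end{lemma}
{\bf Proof.} Fix $i$, put $\zeta_k=\min\{1,(2-|k-i|_\infty/L)_+\}$ and write $\zeta(y)=\zeta_k$ for $y\in Q_k$. Keep each $y\in\gamma$ independently with probability $\zeta(y)$, apply (H1) to the resulting finite configuration, and average. By Jensen's inequality,
$$
\sum_{y\ne y'}\zeta(y)\zeta(y')\phi(y-y')\ge2A_0\sum_k\zeta_k^2n_k^2-2B_0\sum_k\zeta_kn_k ,
$$
where the first sum is over ordered pairs of points of $\gamma$. Since $\phi$ is even,
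$$
\sum_{y}\zeta(y)^2h(y,\gamma)=\sum_{y\ne y'}\zeta(y)\zeta(y')\phi(y-y')+\frac12\sum_{y\ne y'}(\zeta(y)-\zeta(y'))^2\phi(y-y'),
$$
all sums being absolutely convergent. By (\ref{U}), the left side is at most $\sum_k\zeta_kn_k\ell_k$. In the last sum we use $\phi\ge-\psi$ and
$$
(\zeta_k-\zeta_j)^2\le(\zeta_k+\zeta_j)\min\{1,|k-j|/L\}.
$$
We obtain
$$
2A_0\sum_k\zeta_k^2n_k^2\le\sum_k\zeta_kn_k\big(2B_0+\ell_k+(\Psi_L*n)_k\big).
$$
The inequalities of Cauchy--Schwarz and Minkowski now give
$$
X_i\le\Big(\sum_k\zeta_k^2n_k^2\Big)^{1/2}\le f_i+\frac1{2A_0}\sum_j\Psi_L(j)\Big(\sum_{|k-(i-j)|_\infty\le2L}n_k^2\Big)^{1/2}.
$$
The last square root is at most $\sum_{e\in\{-1,1\}^d}X_{i-j+Le}$, and the lemma follows. \hfill$\Box$\medskip

Assume now that $\psi$ is subexponential. By dominated convergence $\sum_j\Psi_L(j)\to0$ as $L\to\infty$. Using also (\ref{S1}), we may fix $L$ and then $C_1$ so that
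\begin{equation}\label{J}
\sum_jJ(j)\le\frac1{8D},\qquad J(j)\le C_1\psi(|j|)\quad\forall j\in\Z^d.
\end{equation}

\begin{lemma}\label{weight}
For large $R$, the function $w(k)=\min\{1,\psi(|k|)/\psi(R)\}$ satisfies $J*w\le\frac12w$.
\end{lemma}
{\bf Proof.} By (\ref{S2}), there is $R_0$ such that
$$
C_1\sum_{|j|>R_0,\ |k-j|>R_0}\psi(|j|)\psi(|k-j|)\le\frac18\psi(|k|)\qquad\forall k\in\Z^d .
$$
Take $R$ so large that $\psi(r-R_0)\le2D\psi(r)$ for $r\ge R$, and $2DC_1(2R_0+1)^d\psi(R)\le\frac18$.

If $|k|\le R$, then $w(k)=1$ and the claim follows from (\ref{J}). If $|k|>R$, then $w(k)=\psi(|k|)/\psi(R)$, and we split $\sum_jJ(j)w(k-j)$ into three parts. For $|j|\le R_0$ we have $w(k-j)\le2Dw(k)$, so these terms contribute at most $\frac14w(k)$. The terms with $|j|>R_0$ and $|k-j|>R_0$ contribute at most $\frac18w(k)$. For $|k-j|\le R_0$ we have $J(j)\le2DC_1\psi(R)w(k)$, so the remaining terms also contribute at most $\frac18w(k)$. \hfill$\Box$\medskip

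\noindent{\bf Proof of Theorem \ref{T1}.} Let $\mu$ be a Gibbs measure. Since $X_j\le\sum_{|k-j|_\infty\le L}n_k$, Lemma \ref{finite} shows that almost surely
$$
(w*X)_i\le CF_{(L+1)\sqrt d}(i)<\infty\qquad\forall i\in\Z^d .
$$
By Lemmas \ref{cacc} and \ref{weight}, $w*X\le w*f+\frac12w*X$. The last term is finite and can be absorbed. As $w(0)=1$, we get
$$
n_i\le X_i\le(w*X)_i\le2(w*f)_i .
$$
The function $w$ is summable, and the $f_i$ are bounded in $L^2(\mu)$ by Lemma \ref{gnz}. Hence $\sup_i\E n_i^2<\infty$, and $\mu$ is tempered by Lemma \ref{moment}. The statement on small $z$ follows from Theorem \ref{ruelle}. \hfill$\Box$

\begin{lemma}\label{examples}
Let $\psi(r)=C(1+r)^{-\alpha}e^{-\kappa r^b}$ with $\kappa>0$. If $b=0$ and $\alpha>d$, or if $0<b<1$ and $\alpha\ge0$, then $\psi$ is subexponential.
\end{lemma}
{\bf Proof.} Condition (\ref{S1}) holds with $D=1$. Let $u\le v$ be the numbers $|j|$ and $|k-j|$ in (\ref{S2}). Then $|k|\le u+v\le2v$ and $(u+v)^b\le v^b+bu^b$. Thus
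$$
\frac{\psi(u)\psi(v)}{\psi(|k|)}\le C(1+u)^{-\alpha}e^{-\kappa(1-b)u^b},
$$
and the supremum in (\ref{S2}) is bounded by twice the tail of a convergent series. \hfill$\Box$

\section{Potentials with a singular core}

From now on (H3) holds, and $p=s/d>1$. We begin with an upper bound for the density. It uses the familiar fact that a particle of bounded energy has no close neighbour; compare \cite{Bl} for ground states.

\begin{lemma}\label{upper}
For $\gamma\in\Gamma_\psi$, $k\in\Z^d$ and any function $g\ge0$,
$$
\sum_{y\in\gamma\cap Q_k}g(y)\le C\sup_{x\in Q_k}\ g(x)\big(\ell_k+V(x)+F_0(x)\big)^{1/p}.
$$
\end{lemma}
{\bf Proof.} Let $\delta(y)=\min\{1,{\rm dist}(y,\gamma\setminus\{y\})\}$. If $\delta(y)$ is small, then $h(y,\gamma)\ge c\delta(y)^{-s}-F_0(y)$ by (H2) and (H3). In view of (\ref{U}) and $\ell_k\ge1$, in all cases
$$
\delta(y)^{-d}\le C\big(\ell_k+V(y)+F_0(y)\big)^{1/p}\qquad\forall y\in\gamma\cap Q_k .
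$$
The balls $B(y,\delta(y)/3)$ are disjoint, so that $\sum_{y\in\gamma\cap Q_k}\delta(y)^d\le C$. The two estimates imply the lemma. \hfill$\Box$

\subsection{The case $\theta\in(0,1)$}

\begin{lemma}\label{test}
Let $v,w$ be positive summable functions on $\Z^d$ such that $w*\Psi\le Cv$ and $\sum_k(v(k)^p/w(k))^{\frac1{p-1}}<\infty$. If $\mu$ is a Gibbs measure under which $v*n$ is almost surely finite on $\Z^d$, then $\mu$ is tempered.
\end{lemma}
{\bf Proof.} Lemma \ref{upper} with $g=1$ and $V=0$ gives $n^p\le C(\ell+\Psi*n)$. By H\"older's inequality,
$$
(v*n)^p\le C\,w*(n^p)\le C(w*\ell+v*n).
$$
As $v*n$ is finite and $p>1$, we get $v(0)n\le v*n\le C(1+w*\ell)$. Lemmas \ref{gnz} and \ref{moment} conclude the proof. \hfill$\Box$\medskip

\noindent{\bf Proof of Theorem \ref{T2} $(i)$.} Write $\theta=e^{-\kappa}$ and choose $\eps>0$ with $p(\kappa-\eps)>\kappa+2\eps$. Since $\psi$ is positive and nonincreasing, the definition of $\theta$ gives
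$$
\psi(r)\le Ce^{-(\kappa-\eps)r},\qquad \psi(r-t)\le Ce^{(\kappa+\eps)t}\psi(r)\qquad\forall r\in\R,\ t\ge0 .
$$
Therefore $v=\Psi$ and $w(k)=e^{-(\kappa+2\eps)|k|}$ satisfy the conditions of Lemma \ref{test}. For any Gibbs measure, $(v*n)_k\le F_{2\sqrt d}(k)$ is almost surely finite by Lemma \ref{finite}. \hfill$\Box$

\subsection{The case $\theta=0$}

We shall raise the activity in a distant ball until its effect is felt at the origin with probability $\frac12$, and then send the ball to infinity. The danger is that the density near the origin might be either moderate or enormous, each with probability $\frac12$, so that no limit exists. We exclude this by showing that any two typical configurations produce comparable fields.

Let $V=M1_{B(a,1)}$ with $M\ge0$ and $a\in\R^d$. Put
$$
\omega(x)=(1+|x|)^d,\qquad U_\sigma(x)=U_\sigma(x,\gamma)=F_\sigma(x,\gamma)+V(x)+\omega(x),
$$
and, for $K\ge2$,
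$$
\cG(K,V)=\{\gamma\in\Gamma_\psi:\ \ell_k\le K\omega(k)\ \ \forall k\in\Z^d\}.
$$
By Lemmas \ref{finite} and \ref{gnz}, uniformly in $\mu$ and $V$,
\begin{equation}\label{good}
1-\mu_V(\cG(K,V))\le C\sum_ke^{-K\omega(k)}\to0\qquad\mbox{as }K\to\infty .
\end{equation}
The rest of this subsection is deterministic. {\it The constants may depend on $K$, but not on $M$, $a$ or the configurations.} We fix $\eps_0=\min\{\frac14,\frac{r_0}2,\frac{r_1-r_0}{16}\}$ and note that, since $\psi(r_1)>0$,
\begin{equation}\label{flat}
\psi(r)\le C\psi(\max\{r,r_1\})\quad\forall r\in\R,\qquad N(B(x,r_1))\le CF_0(x).
\end{equation}

\begin{lemma}\label{lower1}
Let $\gamma\in\cG(K,V)$, $0<\eps\le\eps_0$ and $G(x)=\inf_{B(x,\eps)}(V+F_0)$. Then
$$
G(x)\le C\eps^{-s}\big(\omega(x)+N(B(x,2\eps))^p+N(B(x,r_0+\eps))\big)\qquad\forall x\in\R^d .
$$
\end{lemma}
{\bf Proof.} Put $N_1=N(B(x,2\eps))$ and $N_2=N(B(x,r_0+\eps))$. Let $E$ be obtained from $B(x,\eps)$ by removing the balls of radius $\tau=\eps(2N_1)^{-1/d}$ around the points of $\gamma\cap B(x,2\eps)$; if $N_1=0$ nothing is removed. Then $|E|\ge\frac12|B(x,\eps)|$. By (H2) and (H3), for $u\in E$,
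$$
V(u)-h(u,\gamma)\ge cG(x)-C\sum_{y\in\gamma,\ |u-y|<r_0}|u-y|^{-s}.
$$
We average the last sum over $E$. The points of $B(x,2\eps)$ contribute at most $CN_1\eps^{-d}\tau^{d-s}\le C\eps^{-s}N_1^p$, and the others at most $\eps^{-s}N_2$.

On the other hand, $E$ meets at most $2^d$ cubes $Q_k$, and $T_k\le e^{C\omega(x)}$ for each of them. By Jensen's inequality,
$$
\frac1{|E|}\int_E(V-h)\le\log\Big(\frac1{|E|}\int_Ee^{V-h}\Big)\le\log\big(C\eps^{-d}(1+N_2)\big)+C\omega(x).
$$
The right side is at most $C\eps^{-s}(\omega(x)+N_2)$, which proves the lemma. \hfill$\Box$\medskip

Thus a strong field at $x$ either draws many particles to $x$, or is offset by the repulsion of a much larger cluster nearby. The next lemma shows that in both cases many particles are found which are essentially as close as $x$ to any prescribed point $x'$.

\begin{lemma}\label{lower2}
There are $q,R_*>0$ such that, for $\gamma\in\cG(K,V)$, $0\le\sigma\le1$, $0<\eps\le\eps_0$ and $x,x'\in\R^d$,
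$$
U_\sigma(x)\le C\eps^{-q}\big(\omega(x)+N(W)^p\big),
$$
where $W=B(x,R_*)\cap B\big(x',\max\{|x-x'|+\sigma+4\eps,\ r_1\}\big)$.
\end{lemma}
{\bf Proof.} {\it Step 1: there is $x_0\in B(x,\sigma+2\eps)$ such that}
\begin{equation}\label{x0}
F_\sigma(x)+V(x)\le C\eps^{-d}G(x_0).
\end{equation}
Cover $B(x,\sigma+2\eps)$ by at most $C\eps^{-d}$ balls $B(v,\eps)$ with centres in $B(x,\sigma+2\eps)$. To each $y\in\gamma$ assign a centre $v$ lying within distance $\eps$ of the projection of $y$ on $B(x,\sigma+2\eps)$. For $u\in B(v,\eps)$ we have $|y-u|\le\max\{|y-x|-\sigma,2\eps\}$, and hence $\psi(|y-x|-\sigma)\le C\psi(|y-u|)$ by (\ref{flat}). Summing first over the points assigned to one centre, we find $F_\sigma(x)\le C\sum_vG(v)$. The form of $V$ also gives $V(x)\le G(v')$ for some $v'\in B(x,\eps)$. We take for $x_0$ a point at which $G$ is largest among $v'$ and the centres $v$.\smallskip

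\noindent{\it Step 2: a chain of points approaching $x'$.} Suppose that $x_j$ has been chosen. By another covering, there is $v\in B(x_j,r_0+\eps)$ with $N(B(x_j,r_0+\eps))\le C\eps^{-d}N(B(v,\eps))$. Let $x_{j+1}$ be the point of the segment $[v,x']$ at distance $\min\{r_1-2\eps,|v-x'|\}$ from $v$. Then $B(v,\eps)\subset B(u,r_1)$ for every $u\in B(x_{j+1},\eps)$, so that by (\ref{flat})
\begin{equation}\label{chain}
N(B(x_j,r_0+\eps))\le C\eps^{-d}G(x_{j+1}).
\end{equation}
Moreover $|x_{j+1}-x_j|\le2r_1$, and the distances $d_j=|x_j-x'|$ satisfy
$$
d_{j+1}\le(d_j+r_0-r_1+3\eps)_+\le\Big(d_j-\frac{r_1-r_0}2\Big)_+ .
$$

\noindent{\it Step 3: conclusion.} Let $m=\lceil2r_0/(r_1-r_0)\rceil$ and $R_*=2+(2m+1)r_1$. We have $d_j\le d_0\le|x-x'|+\sigma+2\eps$ and $d_m\le(d_0-r_0)_+$. It follows that $W$ contains the balls $B(x_j,2\eps)$ for $0\le j\le m$, and also $B(x_m,r_0+\eps)$. Lemma \ref{lower1} and (\ref{chain}) give
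$$
G(x_j)\le C\eps^{-s-d}\big(\omega(x)+N(W)^p+G(x_{j+1})\big)\qquad\mbox{for }j<m,
$$
and, since $N(W)\le N(W)^p$,
$$
G(x_m)\le C\eps^{-s}\big(\omega(x)+N(W)^p\big).
$$
With (\ref{x0}), this proves the lemma for $q=(m+1)(s+d)$. \hfill$\Box$\medskip

Take $\sigma=0$, $\eps=\eps_0$ and $|x-x'|\le r_1/2$. Then $W\subset B(x',r_1)$, so Lemma \ref{lower2} and (\ref{flat}) give $U_0(x)\le CU_0(x')^p$. Iterating along a segment, we obtain a Harnack type inequality: for $\gamma\in\cG(K,V)$,
\begin{equation}\label{harnack}
1+\log U_0(x)\le Ce^{C|x-x'|}\big(1+\log U_0(x')\big)\qquad\forall x,x'\in\R^d .
\end{equation}

\begin{proposition}\label{compare}
If $\gamma,\gamma'\in\cG(K,V)\cap\Gamma^t$, then $U_0(x,\gamma')\le CU_1(x,\gamma)$ for all $x\in\R^d$.
\end{proposition}
{\bf Proof.} Since $\theta=0$, $\psi$ decays faster than any power. As $\omega(x)\le\omega(x')\omega(x-x')$, this implies
\begin{equation}\label{omega}
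\sum_k\ \sup_{x\in Q_k}\psi(|x-x'|)\omega(x)\le C\omega(x').
\end{equation}
The configuration $\gamma'$ is tempered, so $n_k(\gamma')/\omega(k)$ is bounded, and by (\ref{omega}) so is $F_0(\cdot,\gamma')/\omega$. Hence the nonincreasing function
$$
\lambda(\sigma)=1+\sup_{x\in\R^d}\frac{U_0(x,\gamma')}{U_\sigma(x,\gamma)}
$$
is finite at $\sigma=0$. We have to bound $\lambda(1)$ independently of $\gamma$, $\gamma'$ and $V$.

Let $0\le\sigma\le1$ and $0<\eps\le\eps_0$. By Lemma \ref{upper} applied to $\gamma'$,
$$
F_0(x',\gamma')\le C\lambda(\sigma)^{1/p}\sum_k\ \sup_{x\in Q_k}\psi(|x-x'|)\,U_\sigma(x,\gamma)^{1/p}.
$$
Next we apply Lemma \ref{lower2} to $\gamma$. Every $y\in W$ satisfies $|y-x'|-\sigma-4\eps\le\max\{|x-x'|,r_1\}$. By (\ref{flat}), it follows that
$$
\psi(|x-x'|)U_\sigma(x,\gamma)^{1/p}\le C\eps^{-q}\Big(\psi(|x-x'|)\omega(x)+\sum_{y\in\gamma\cap B(x,R_*)}\psi(|y-x'|-\sigma-4\eps)\Big).
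$$
We take the supremum over $x\in Q_k$ and sum over $k$. Each $y\in\gamma$ occurs for a bounded number of cubes. Using (\ref{omega}), we get
$$
F_0(x',\gamma')\le C\eps^{-q}\lambda(\sigma)^{1/p}\,U_{\sigma+4\eps}(x',\gamma).
$$
Since also $V+\omega\le U_{\sigma+4\eps}(\cdot,\gamma)$, we have shown that
$$
\lambda(\sigma+4\eps)\le C\eps^{-q}\lambda(\sigma)^{1/p}.
$$
The numbers $\lambda_j=\lambda(4\eps_02^{-j})$ therefore satisfy $\lambda_j\le C2^{qj}\lambda_{j+1}^{1/p}$ and $1\le\lambda_j\le\lambda(0)<\infty$. Iteration gives
$$
\lambda(1)\le\lambda_0\le\prod_{j\ge0}(C2^{qj})^{p^{-j}}<\infty,
$$
which is the required bound. \hfill$\Box$

\begin{corollary}\label{cor}
Let $V(0)=0$ and $t\ge0$, and assume that some $\gamma\in\cG(K,V)\cap\Gamma^t$ satisfies $F_1(0,\gamma)\le t$. Then\\
$(i)$ $F_R(0,\gamma')\le C(K,t,R)$ for all $R\ge0$ and all $\gamma'\in\cG(K,V)\cap\Gamma^t$, with a constant independent of $M$ and $a$;\\
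$(ii)$ $M\le C(K,t,a)$.
\end{corollary}
{\bf Proof.} Proposition \ref{compare} gives $U_0(0,\gamma')\le C(t+1)$. By (\ref{harnack}), $U_0(\cdot,\gamma')\le C(K,t,r)$ on $B(0,r)$ for every $r$. Now $(i)$ follows from (\ref{cone}) and (\ref{flat}). For $(ii)$ we take $\gamma'=\gamma$ and use $M\le U_0(a,\gamma)$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T2} $(ii)$}

\noindent{\it Step 1: a bound for tempered Gibbs measures.} Fix $K_0\ge2$ for which the bound in (\ref{good}) is at most $\frac14$. When $V=0$, the empty configuration has $\ell_k=\log4$, so it belongs to $\cG(K_0,0)\cap\Gamma^t$. By Corollary \ref{cor} $(i)$, there is $t_0$ such that $F_1(0)\le t_0$ on $\cG(K_0,0)\cap\Gamma^t$. Hence
\begin{equation}\label{quarter}
\mu(F_1(0)>t_0)\le\frac14\qquad\mbox{for every tempered Gibbs measure }\mu .
\end{equation}

\noindent{\it Step 2: choice of the perturbation.} Let $t=t_0+1$ and let $\nu$ be given by Theorem \ref{ruelle}. For an integer $m\ge2$, consider $V=M1_{B(me_1,1)}$. By (\ref{expmom}), $\nu_V$ is well defined and carried by $\Gamma^t$, and $\nu_V(F_1(0)>t)$ is a continuous function of $M\ge0$. It is at most $\frac14$ for $M=0$. It is at least $\frac34$ for large $M$, because then $F_1(0)>t$ on $\cG(K_0,V)\cap\Gamma^t$ by Corollary \ref{cor} $(ii)$. We can thus choose $V=V_m$ so that $\mu_m:=\nu_{V_m}$ satisfies
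\begin{equation}\label{half}
\mu_m(F_1(0)>t)=\frac12 .
\end{equation}
The set $\{F_1(0)\le t\}$ must then meet $\cG(K_0,V_m)\cap\Gamma^t$. So Corollary \ref{cor} $(i)$ applies for every $K\ge K_0$, and (\ref{good}) yields
\begin{equation}\label{tight}
\lim_{T\to\infty}\ \sup_m\ \mu_m(F_R(0)>T)=0\qquad\forall R\ge0 .
\end{equation}

\noindent{\it Step 3: extraction of a limit.} Let $\Lambda\subset B(0,R)$ and $m>R+1$. The density of $\mu_m$ with respect to $\nu$ depends only on $\gamma\setminus\Lambda$, so $\mu_m$ satisfies the DLR equation in $\Lambda$. If $F_R(0)\le T$, then $N(\Lambda)\le T/\psi(0)$ and $h(\cdot,\gamma\setminus\Lambda)\ge-T$ on $\Lambda$. Using (H1) and $Z_\Lambda\ge1$, we find, for every measurable set $\mathcal A$ of configurations in $\Lambda$,
$$
\mu_m(\gamma\cap\Lambda\in\mathcal A)\le\mu_m(F_R(0)>T)+e^{(B_0+T)T/\psi(0)}\,\pi_\Lambda(\mathcal A).
$$
By (\ref{tight}), the laws of $\gamma\cap\Lambda$ have uniformly integrable densities with respect to $\pi_\Lambda$. The Dunford--Pettis theorem, a diagonal argument and Kolmogorov's extension theorem provide a probability measure $\mu$ on $\Gamma$ and a subsequence along which
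\begin{equation}\label{conv}
\int g\,d\mu_m\to\int g\,d\mu
\end{equation}
for every bounded measurable $g$ which is local, that is, depends only on the configuration in a bounded set.

The event $\{F_R(0)>T\}$ is an increasing union of local events, so the bound (\ref{tight}) holds for $\mu$ as well. It follows that (\ref{conv}) extends to every bounded measurable $g$ with the following property: for some $R$ and all $T$,
\begin{equation}\label{quasi}
g(\gamma)-g(\gamma\cap B(0,\rho))\to0\ \mbox{ as }\rho\to\infty,\ \mbox{ uniformly on }\{F_{R+1}(0)\le T\}.
\end{equation}

\noindent{\it Step 4: $\mu$ is a Gibbs measure.} As $\theta=0$, for fixed $R$ there are numbers $\delta_\rho\to0$ such that
\begin{equation}\label{tail}
\sum_{y\in\gamma,\ |y|>\rho}\psi(|y|-R)\le\delta_\rho\,F_{R+1}(0).
\end{equation}
Let $\Lambda\subset B(0,R)$. Then $Z_\Lambda\le\exp(z|\Lambda|e^{B_0+F_R(0)})$ is finite $\mu$-a.s. Suppose that $F_{R+1}(0)\le T$ and $\rho\ge R+r_0$, and write $\gamma_\rho=\gamma\cap B(0,\rho)$. On $\Lambda$, the functions $h(\cdot,\gamma\setminus\Lambda)$ and $h(\cdot,\gamma_\rho\setminus\Lambda)$ are at least $-T$, and by (\ref{tail}) they differ by at most $\delta_\rho T$. Therefore
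$$
\int\big|e^{-H_\Lambda(\eta|\gamma)}-e^{-H_\Lambda(\eta|\gamma_\rho)}\big|\,\pi_\Lambda(d\eta)\le\delta_\rho T\sum_{l\ge1}\frac{(z|\Lambda|)^l}{l!}\,l\,e^{(B_0+T)l}.
$$
Since the partition functions are at least $1$, $\Pi_\Lambda g$ satisfies (\ref{quasi}) whenever $g$ is bounded and local. Passing to the limit in the DLR equation for $\mu_m$, we get $\int g\,d\mu=\int\Pi_\Lambda g\,d\mu$ for such $g$. The monotone class theorem extends this to all bounded measurable $g$.\smallskip

\noindent{\it Step 5: $\mu$ is not tempered.} By (\ref{tail}), the function $g=\min\{1,(F_1(0)-t_0)_+\}$ satisfies (\ref{quasi}) with $R=1$. From (\ref{half}) we obtain $\mu(F_1(0)>t_0)\ge\int g\,d\mu\ge\frac12$. In view of (\ref{quarter}), $\mu(\Gamma^t)<1$. The event $\Gamma\setminus\Gamma^t$ is not affected by changing the configuration in a bounded set. Hence $\mu$ conditioned on this event is again a Gibbs measure, and it gives no mass to $\Gamma^t$. \hfill$\Box$

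\subsection{Proof of Theorem \ref{T2} $(iii)$}

Let $\psi$ vanish on $(\bar r,\infty)$ and let $\mu$ be a translation invariant Gibbs measure. We take $V=0$. By (\ref{good}), almost every $\gamma$ lies in $\cG(K,0)$ for some $K$. The constants below may depend on $\gamma$.

By the pointwise ergodic theorem and Lemma \ref{finite}, for almost every $\gamma$ there is $T$ such that $\{k\in\Z^d:F_0(k)\le T\}$ has a positive limiting density in the dilates $rP$, $r\to\infty$, of every cube $P$ with rational vertices and sides parallel to the axes. Consequently every point of $B(0,r)$ is within distance $o(r)$ of this set. By (\ref{harnack}),
$$
\Phi(r):=\log\sup_{B(0,r)}U_0\le e^{o(r)}\qquad\mbox{as }r\to\infty .
$$
On the other hand, Lemma \ref{upper} gives $F_0(x)\le C\sup_{B(x,\bar r)}U_0^{1/p}$, and so
$$
\Phi(r)\le C\log(2+r)+\frac1p\,\Phi(r+\bar r).
$$
Since $p^{-j}\Phi(r+j\bar r)\to0$ as $j\to\infty$, iteration gives $\Phi(r)\le C\log(2+r)$. By (\ref{flat}), $n_k$ almost surely grows at most polynomially. Lemma \ref{test} with $v(k)=w(k)=e^{-|k|}$ shows that $\mu$ is tempered. \hfill$\Box$

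\begin{thebibliography}{99}

\bibitem{BGP} S. Baguley, A. G\"obel and M. Pappik, Uniqueness of locally stable Gibbs point processes via spatial birth-death dynamics, arXiv:2407.01321.

\bibitem{BL} S. Betsch and G. Last, On the uniqueness of Gibbs distributions with a non-negative and subcritical pair potential, arXiv:2108.06303.

\bibitem{Bl} X. Blanc, Lower bound for the interatomic distance in Lennard-Jones clusters, {\it Comput. Optim. Appl.} 29 (2004), 5--12.

\bibitem{Br} H. Brezis, Semilinear equations in $\R^N$ without condition at infinity, {\it Appl. Math. Optim.} 12 (1984), 271--282.

\bibitem{CV} H. Chen and L. V\'eron, Weakly and strongly singular solutions of semilinear fractional elliptic equations, {\it Asymptot. Anal.} 88 (2014), 165--184.

\bibitem{CDKP} D. Conache, A. Daletskii, Yu. Kondratiev and T. Pasurek, Gibbs measures on marked configuration spaces: existence and uniqueness, arXiv:1503.06349.

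\bibitem{DKP} A. Di Castro, T. Kuusi and G. Palatucci, Local behavior of fractional $p$-minimizers, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 33 (2016), 1279--1299.

\bibitem{Do} R. L. Dobrushin, Gibbsian random fields for particles without hard core, {\it Theoret. and Math. Phys.} 4 (1970), 705--719.

\bibitem{FKZ} S. Foss, D. Korshunov and S. Zachary, {\it An Introduction to Heavy-Tailed and Subexponential Distributions}, 2nd ed., Springer, 2013.

\bibitem{Ge} H.-O. Georgii, {\it Gibbs Measures and Phase Transitions}, 2nd ed., De Gruyter, 2011.

\bibitem{Ja} S. Jansen, Cluster expansions for Gibbs point processes, arXiv:1807.10725.

\bibitem{KPR} Yu. Kondratiev, T. Pasurek and M. R\"ockner, Gibbs measures of continuous systems: an analytic approach, {\it Rev. Math. Phys.} 24 (2012), 1250026.

\bibitem{LP} J. L. Lebowitz and E. Presutti, Statistical mechanics of systems of unbounded spins, {\it Comm. Math. Phys.} 50 (1976), 195--218.

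\bibitem{NZ} X. X. Nguyen and H. Zessin, Integral and differential characterizations of the Gibbs process, {\it Math. Nachr.} 88 (1979), 105--115.

\bibitem{PV} C. Panagiotis and W. Veitch, Regularity of Gibbs measures for unbounded spin systems on general graphs, arXiv:2603.26319.

\bibitem{PZ} E. Pechersky and Yu. Zhukov, Uniqueness of Gibbs state for nonideal gas in $\R^d$: the case of pair potentials, {\it J. Stat. Phys.} 97 (1999), 145--172.

\bibitem{Ru} D. Ruelle, Superstable interactions in classical statistical mechanics, {\it Comm. Math. Phys.} 18 (1970), 127--159.

\bibitem{Th} A. C. Thompson, On certain contraction mappings in a partially ordered vector space, {\it Proc. Amer. Math. Soc.} 14 (1963), 438--443.

\bibitem{Za} A. Zass, Gibbs point processes on path space: existence, cluster expansion and uniqueness, arXiv:2106.14000.

\end{thebibliography}

\end{document}
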